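\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{Proposition}{Proposition}[subsection]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Main}{Theorem}
\theoremstyle{remark}
\newtheorem{Remark}[Proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\St}{{\rm St}}
\newcommand{\rk}{{\rm rk}\,}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Hom}{{\rm Hom}}

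\begin{document}

\title[Finite levels and boundary values]{Finite levels and boundary values for equivariant vector bundles on Drinfeld's upper half space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cX=\bigcup_n\cX_n$ be Drinfeld's upper half space with its standard affinoid exhaustion, and let $\cF$ be a homogeneous vector bundle on $\P^d_K$. Orlik determined the graded pieces of a filtration on the Fr\'echet space $H^0(\cX,\cF)$. We prove such a theorem for each of the Banach spaces $H^0(\cX_n,\cF)$, with norm estimates in terms of $n$. In the limit we recover Orlik's theorem, now with explicit boundary value maps, and we obtain its analogue for sections of moderate growth. We also identify the whole dual $H^0(\cX,\cF)'$ with a space of locally analytic functions of several hyperplanes which is cut out by one functional equation.
\end{abstract}

\maketitle
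\tableofcontents

\section*{Introduction}

Fix a finite extension $K/\mathbb Q_p$, a uniformizer $\pi$ and an integer $d\geq1$. Removing the $K$-rational hyperplanes from $\P^d_K$ leaves Drinfeld's upper half space $\cX$. It is the increasing union of the affinoids
$$\cX_n=\big\{z\mid |\ell(z)|\geq|\pi^n|\,\|z\|\text{ for all unimodular linear forms }\ell\big\},\qquad n\geq0.$$
The group $G={\rm GL}_{d+1}(K)$ acts on $\cX$, and $G_0={\rm GL}_{d+1}(O_K)$ stabilizes each $\cX_n$. A homogeneous vector bundle $\cF$ on $\P^d_K$ thus gives Banach representations $\cF(\cX_n)$ of $G_0$. Their limit $\cF(\cX)$ is a holomorphic discrete series representation of $G$. We abbreviate $H^j=H^j(\P^d_K,\cF)$.

Morita \cite{Mo} described the dual $\cF(\cX)'$ for $d=1$. In higher dimension, Schneider and Teitelbaum \cite{ST} treated the canonical bundle and Pohlkamp \cite{P} the structure sheaf. For arbitrary $\cF$, Orlik \cite[Theorem 1]{O} constructed a filtration $H^0=F_0\subset\dots\subset F_d=\cF(\cX)$, numbered increasingly here, together with extensions
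$$0\to v_j\otimes(H^j)'\to(F_j/F_{j-1})'\to\cI_j\to0 .$$
Here $v_j$ is the smooth generalized Steinberg representation attached to $P_{(d+1-j,1,\dots,1)}$, and
$$\cI_j=C^{an}\big(G,P_{(d+1-j,j)};N_{d-j}'\otimes\St_j\big)^{\mathfrak d_{d-j}=0}.$$
The finite-dimensional space $N_{d-j}$ generates the $U(\mathfrak g)$-module
$M^{\rm alg}_j=\ker\big(H^j_{\P^{d-j}_K}(\P^d_K,\cF)\to H^j\big)$, and $\mathfrak d_{d-j}$ is the module of relations.

This result has been developed in several directions. Orlik and Strauch \cite{OS} determined composition factors, and Breuil and Qian \cite{BQ} worked out the internal structure of the terms of the de Rham complex. Linden \cite{Li} treated local fields of positive characteristic and Spenke \cite{Sp} certain other period domains. Li, Su and Wu \cite{LSW} resolved $\cF(\cX)'$ by representations compactly induced from the cohomology of affinoids.

We address three points which Orlik's theorem leaves open. First, it holds only in the limit: the finite level version of the complex on which it rests is not acyclic \cite[Appendix]{O}. So it describes neither $\cF(\cX_n)$ nor the size of a section with given boundary value. Secondly, it does not provide explicit isomorphisms, a problem raised at the end of \cite[\S2.2]{O}. Thirdly, it describes only graded pieces.

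Let $\Lambda$ be the lattice of integral linear forms and put $\Lambda_n=\Lambda/\pi^{n+1}\Lambda$. Let $\cH_n$ be the set of \emph{lines} in $\Lambda_n$, that is, of free submodules of rank one. A \emph{flat} is a sum $U$ of lines, and $\rk U$ is its minimal number of generators. The $G_0$-orbits of flats of rank $j\geq1$ are represented by
$$U_\nu=\langle\pi^{\nu_1}X_d,\dots,\pi^{\nu_j}X_{d-j+1}\rangle,\qquad 0=\nu_1\leq\dots\leq\nu_j\leq n .$$
Let $G_\nu\subset G_0$ be the stabilizer of $U_\nu$. To a flat $U$ of rank $j$ we attach a tube $Y_U\subset\P^d_K$ and the Banach space
$M_U=\ker\big(H^j_{Y_U}(\P^d_K,\cF)\to H^j\big)$. We also attach to it a free abelian group $\St(U)$, of rank
$$q^{\binom f2}\prod_{i=f}^{j-1}(q^i-1),$$
where $q=\#O_K/(\pi)$ and $f$ is the number of vanishing $\nu_i$. In 1.3 we define by generators and relations a Banach space $\Sigma_j(n)$ and a free abelian group $Z_j(n)$ of finite rank.

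\begin{Main}
For every $n\geq0$ there is a filtration by closed $G_0$-stable subspaces
$$H^0=F_0(n)\subset R_1(n)\subset F_1(n)\subset\dots\subset R_d(n)\subset F_d(n)=\cF(\cX_n),$$
compatible with restriction, with the following properties.

(i) There are topological $G_0$-isomorphisms
$$R_j(n)/F_{j-1}(n)\cong\Sigma_j(n),\qquad F_j(n)/R_j(n)\cong Z_j(n)\otimes H^j .$$

(ii) The space $\Sigma_j(n)$ has a finite filtration by closed $G_0$-stable subspaces whose associated graded space is
$$\bigoplus_{0=\nu_1\leq\dots\leq\nu_j\leq n}\Ind^{G_0}_{G_\nu}\big(M_{U_\nu}\otimes\St(U_\nu)\big).$$
The dual of $Z_j(n)$ consists of the alternating cocycles on $\cH_n^{j+1}$ which vanish on all tuples spanning a flat of rank $\leq j$.

(iii) The isomorphisms in (i) and their inverses have norm at most $|\pi|^{-c(n+1)}$, with $c$ independent of $n$.
\end{Main}

The norms are specified in 1.2 and 1.3. The exponential factor in (iii) cannot be replaced by a constant (Remark \ref{sharp}). For line bundles, an adapted norm removes all losses, and we obtain an explicit orthonormal basis (Proposition \ref{basis}).

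Now put $R_j=\varprojlim R_j(n)$ and $F_j=\varprojlim F_j(n)$. We realize $\St_j$ and $v_j$ as spaces of functions of $j$, respectively $j+1$, hyperplanes, cf.\ 2.3. Let $\ell=(\ell_1,\dots,\ell_j)$ be a basis of the linear forms vanishing on $\P^{d-j}_K$. For $m\in M_j^{\rm alg}$, let $f_{m,\ell}\in\cF(D_+(\ell_1\cdots\ell_j))$ be a \v Cech representative of $m$. Likewise, for $h\in H^j$ and independent forms $\ell=(\ell_0,\dots,\ell_j)$, let $f_{h,\ell}\in\cF(D_+(\ell_0\cdots\ell_j))$ represent the restriction of $h$ to $\bigcup_iD_+(\ell_i)$.

A section has \emph{moderate growth} if its supremum norm on $\cX_n$ is $O(|\pi|^{-rn})$ for some $r$. Functionals of \emph{finite order} are defined by the same condition on their norms at level $n$, cf.\ 2.4.

\begin{Main}
The subspaces $R_j$ and $F_j$ of $\cF(\cX)$ are closed and $G$-stable.

(i) There are topological $G$-isomorphisms
\begin{align*}
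(R_j/F_{j-1})'&\xrightarrow{\ \sim\ }\cI_j,&\lambda&\mapsto\big[(g,m,\ell)\mapsto\lambda(g\cdot f_{m,\ell})\big],\\
(F_j/R_j)'&\xrightarrow{\ \sim\ }v_j\otimes(H^j)',&\lambda&\mapsto\big[(h,\ell)\mapsto\lambda(f_{h,\ell})\big].
\end{align*}

(ii) A continuous functional on $\cI_j$, respectively on $v_j\otimes(H^j)'$, has finite order if and only if it is the image of a section of moderate growth in $R_j$, respectively in $F_j$.
\end{Main}

Part (i) is the statement of Orlik's theorem with explicit boundary value maps. From \cite{O} its proof uses only the local duality theorem.

Finally we describe the dual as a whole. Let $V$ be the space of linear forms, put $\Gamma_a=H^0(\P^d_K,\cF(a))$, and choose $\rho\geq0$ such that $\cF$ is $\rho$-regular in the sense of Castelnuovo and Mumford.

\begin{Main}
Let $N\geq\max(\rho+1,d+1)$. The formula
$$\phi_\lambda(\ell_1,\dots,\ell_N)(s)=\lambda\Big(\frac{s}{\ell_1\cdots\ell_N}\Big)$$
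defines a topological $G$-isomorphism from $\cF(\cX)'$ onto the space of locally analytic maps $\phi:(V\setminus0)^N\to\Gamma_N'$ which are symmetric, homogeneous of degree $-1$ in each variable, and such that
\begin{equation}\tag{$*$}
\phi(\ell_1,\dots,\ell_N)(\ell_1t)\ \text{ is independent of $\ell_1$, for all }t\in\Gamma_{N-1}.
\end{equation}
Moreover, $\lambda$ extends continuously to the overconvergent sections on $\cX_n$ if and only if $\phi_\lambda$ is rigid analytic on the open polydiscs of radius $|\pi^n|$ around all tuples of unimodular forms.
\end{Main}

No differential equations have to be imposed, since they follow from $(*)$. We prove this duality for any finite intersection of closed polydiscs in $\P^d_K$.

Several ideas come from earlier work. The use of local cohomology is Orlik's, and non-free submodules already occur in \cite[Appendix]{O}. Mayer--Vietoris arguments for tubes and the rank function go back to Schneider and Stuhler \cite{SS}. Junger \cite{Ju} applied them to integral and invertible functions on complements of tubes; his paper is the closest to ours at finite level. Our additional observation is that, by Nakayama's lemma, the generating sets of a flat are the spanning sets of a matroid, even if the flat is not free. Folkman's theorem \cite{Fo} then makes the spectral sequence degenerate at each level. The map in Theorem 3 is a $p$-adic form of the Fantappi\`e transform in several hyperplanes, used in complex analysis by Martineau and others, cf.\ \cite{APS}.

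Section 1 treats the local cohomology of the tubes $Y_U$ and the combinatorics of flats. Theorems 1 and 2 are proved in Section 2, and Theorem 3 in Section 3, which is independent of the first two. Section 4 deals with line bundles and the canonical bundle.

\medskip
{\it Notation:} We write $V=\bigoplus_{i=0}^dKX_i$ and $\Lambda=\bigoplus O_KX_i$. A form is unimodular if it lies in $\Lambda\setminus\pi\Lambda$. We put $\|z\|=\max_i|X_i(z)|$, and $\P^{d-j}_K$ is the zero locus of the last $j$ coordinates. Rigid varieties are regarded as adic spaces, and $H^k_Y(\cG)$ stands for $H^k_Y(\P^d_K,\cG)$. A prime denotes the strong dual, and $\mathfrak g$ is the Lie algebra of $G$. For a multi-index $a$ we write $|a|=\sum a_i$.

\section{Local cohomology with support in tubes}

\subsection{Flats and their tubes}
We denote a line of $\Lambda_n$ by any unimodular form generating it. The closed polydisc
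$$D_\ell=\{z\mid|\ell(z)|\geq|\pi^n|\,\|z\|\}$$
depends only on $\ell\in\cH_n$. For $I\subset\cH_n$ let $D_I=\bigcap_{\ell\in I}D_\ell$, and let $U_I$ be the flat generated by $I$. Thus $D_\emptyset=\P^d_K$ and $D_{\cH_n}=\cX_n$. For a flat $U$ put
$$Y_U=\{z\mid|l(z)|<|\pi^n|\,\|z\|\text{ for all $l\in\Lambda$ with image in }U\}.$$
By the ultrametric inequality, $Y_{U_I}$ is the closed complement of $\bigcup_{\ell\in I}D_\ell$. If $U'\subset U$, then $Y_U\subset Y_{U'}$ and $\rk U'\leq\rk U$. By Nakayama's lemma, a set of lines in $U$ generates $U$ if and only if it spans $U/\pi U$.

The standard tube of codimension $j$ is $Y^j=\{z\mid|X_i(z)|<\|z\|\text{ for }i>d-j\}$.

\begin{Lemma}\label{tube}
Let $U$ be a flat of rank $j$, generated by $\ell_1,\dots,\ell_j$. There is $g\in G$ with $Y_U=gY^j$ and $\pi^n\Lambda\subset g\Lambda\subset\Lambda$, which sends the last $j$ coordinates to $\ell_1,\dots,\ell_j$ and each of the others to some $\pi^nX_k$. In particular $Y_U=\emptyset$ if $j=d+1$.
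\end{Lemma}

\begin{proof}
Put $L=\sum O_K\ell_i+\pi^n\Lambda$. The preimage of $U$ in $\Lambda$ lies between $\pi L$ and $L$, and its quotient by $\pi L$ is $U/\pi U$. So the $\ell_i$ are independent in $L/\pi L$, and some of the $\pi^nX_k$ complete them to a basis of $L$. This defines $g$. Finally, $\max_i|\ell_i(z)|<|\pi^n|\,\|z\|$ holds if and only if $\max_i|\ell_i(z)|<\max_{l\in L}|l(z)|$.
\end{proof}

\subsection{Analytic local cohomology}
In this subsection $U=U_I$ has rank $j=\#I$, with $1\leq j\leq d$ and $I=\{\ell_1,\dots,\ell_j\}$. An element of $\cF(D_I)$ is a \v Cech cocycle of top degree for the covering $(D_{\ell_i})$ of $\P^d_K\setminus Y_U$. This gives a surjection
\begin{equation}\label{cech}
\cF(D_I)\longrightarrow H^{j-1}(\P^d_K\setminus Y_U,\cF)\longrightarrow M_U .
\end{equation}
For the next lemma compare \cite[\S1.3]{O}.

\begin{Lemma}\label{local}
The group $H^k_{Y_U}(\cF)$ vanishes for $k<j$. Its map to $H^k$ is surjective for $k=j$ and bijective for $k>j$. The spaces $M_U$ and $H^k(\P^d_K\setminus Y_U,\cF)$ are Hausdorff, hence Banach spaces.
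\end{Lemma}

\begin{proof}
We allow $\cF$ to be any vector bundle, and may assume $Y_U=Y^j$. The complement is covered by the $j$ affinoids $\{|X_i|=\|z\|\}$, $i>d-j$. So it has no cohomology in degrees $\geq j$, which gives the second assertion.

For a line bundle, the \v Cech complex of this covering is the completed direct sum of its monomial parts, and these are the same as in the algebraic situation. Hence $H^k_{Y^j}$ vanishes for $k<j$. Moreover $M_U$ is Hausdorff, with an orthonormal basis given by the monomials in which exactly the last $j$ exponents are negative.

In general, choose an exact sequence of vector bundles $0\to\cF\to\cL\to\cF_1\to0$ in which $\cL$ is a sum of line bundles. Induction on $k$, for all bundles at once, gives the vanishing for $k<j$. Therefore $M_U(\cF)$ injects continuously into $M_U(\cL)$ and is Hausdorff. So in each degree the \v Cech coboundaries have finite codimension in a closed subspace. Being the image of a Banach space, they are closed.
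\end{proof}

To measure sizes, fix a $G_0$-stable lattice $\Gamma^\circ\subset\Gamma_\rho$. Let $\cF^+\subset\cF$ be the $\cO^+$-submodule generated on $\{|X_i|=\|z\|\}$ by $\Gamma^\circ/X_i^\rho$. As $\cF(\rho)$ is globally generated, $\cF^+[1/\pi]=\cF$. The \emph{supremum norm} on $\cF(\cX_n)$ is the norm with values in $|K|$ and unit ball $\cF^+(\cX_n)$. Put
$$M_U^+=\ker\big(H^j_{Y_U}(\cF^+)\to H^j(\P^d_K,\cF^+)\big).$$

The letter $c$ will denote constants depending only on $\cF$ and $\cF^+$. We call $O_K$-modules, depending on $n$ and further data, \emph{negligible} if they are killed by $\pi^{c(n+1)}$. This property is stable under subquotients, direct sums and a bounded number of extensions.

\begin{Lemma}\label{integral}
(i) The torsion submodules of $H^k(\P^d_K,\cF^+)$ and $H^k_{Y_U}(\cF^+)$ are negligible for all $k$. For $k\geq j$, so is the cokernel of $H^k_{Y_U}(\cF^+)\to H^k(\P^d_K,\cF^+)$.

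(ii) The images of $H^k(\P^d_K,\cF^+)$ in $H^k$ and of $M_U^+$ in $M_U$ are bounded open lattices. The latter lies in $\pi^{-c(n+1)}$ times the closed $O_K$-span of the classes of
$$\pi^{n|b|}\,\frac{sX^b}{\ell_1^{a_1}\cdots\ell_j^{a_j}},\qquad s\in\Gamma^\circ,\quad a_i\geq1,\quad b\in\mathbb N^{d+1},\quad |a|=|b|+\rho .$$
\end{Lemma}

\begin{proof}
Consider first $Y^j$, with $n=0$. By Bartenwerfer \cite{Ba}, the higher cohomology of $\cO^+$ on a smooth affinoid is killed by a power of $\pi$. On the standard affinoid charts of $\P^d_K$, the sheaf $\cF^+$ is commensurable with a free $\cO^+$-module. So, up to bounded torsion, the cohomology of $\cF^+$ on $\P^d_K$ and on $\P^d_K\setminus Y^j$ is computed by bounded open lattices in the standard \v Cech complexes of $\cF$.

These complexes are strict by Lemma \ref{local} and the finite dimensionality of $H^k$. Hence the integral cohomology groups have bounded torsion and map onto bounded open lattices. A bounded lattice meets a finite-dimensional subspace in a finitely generated module. So the long exact sequence gives (i) and the first part of (ii).

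On the affinoid $T=\{|X_i|=\|z\|\text{ for }i>d-j\}$, the map $\Gamma_\rho\otimes\cO(-\rho)(T)\to M_U$ is surjective, hence open. The monomials form an orthonormal basis of $\cO(-\rho)(T)$. If one of the last $j$ exponents is non-negative, the resulting class in $M_U$ vanishes. This proves (ii) for $Y^j$.

In general, choose $g$ as in Lemma \ref{tube}. By transport of structure, the assertions hold for $g\cF^+$ and $g\Gamma^\circ$ with bounds independent of $n$. The action on $\Gamma_\rho$ is algebraic and $\pi^n\Lambda\subset g\Lambda\subset\Lambda$. Therefore
$$\pi^{c(n+1)}\Gamma^\circ\subset g\Gamma^\circ\subset\pi^{-c(n+1)}\Gamma^\circ,\qquad
\pi^{c(n+1)}\cF^+\subset g\cF^+\subset\pi^{-c(n+1)}\cF^+ .$$
The induced maps on cohomology have negligible kernels and cokernels, and the lemma follows.
\end{proof}

We take the lattices in (ii) as the unit balls of $H^k$ and $M_U$. Inclusions of tubes then induce maps of norm $\leq1$.

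\subsection{Coefficient systems on flats}
We regard a finite set $I$ as an oriented simplex $[I]$ of degree $\#I$, with the usual boundary $\partial$. The empty set is allowed, and a symbol with a repeated entry is zero. The following lemma is a form of Folkman's theorem \cite{Fo}.

\begin{Lemma}\label{folkman}
Given a finite family of vectors in a $j$-dimensional vector space, let $C$ be the complex of all subfamilies modulo the non-spanning ones. Its homology is concentrated in degree $j$, where it has a $\Z$-basis consisting of symbols $[I]$.
\end{Lemma}

\begin{proof}
We use induction on the size of the family, the empty family being clear. If some vector is zero, then $C$ is the cone of an isomorphism. Otherwise pick a vector $e$. The sets not containing $e$ span the complex of the family with $e$ deleted. The quotient is the complex of the remaining vectors modulo $e$, shifted by one. By induction both have homology only in degree $j$, with a basis of symbols.
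\end{proof}

Apply this to the lines of a flat $U$ of rank $j$, viewed in $U/\pi U$. We call the resulting homology group $\St(U)$, and fix a basis $\cB(U)$ of symbols. Thus $\St(U)$ is generated by alternating symbols $[\ell_1,\dots,\ell_j]$ in the lines of $U$. The relations are $\partial[\ell_0,\dots,\ell_j]=0$ and the vanishing of the symbols which do not generate $U$.

To find its rank, let $W$ be a subspace of $U/\pi U$. The sum of $(-1)^{\#I}$ over all sets $I$ of lines with image in $W$ is $1$ if $W$ lies in the kernel of $U/\pi U\to\Lambda/\pi\Lambda$, and $0$ otherwise. This kernel has dimension $j-f$. M\"obius inversion and the $q$-binomial theorem give
$$\rk\St(U)=\sum_{i=0}^{j-f}(-1)^i\binom{j-f}{i}_{\!q}\,q^{\binom{j-i}2}=q^{\binom f2}\prod_{i=f}^{j-1}(q^i-1).$$

Now fix a non-empty subset $\cA\subset\cH_n$. Let $T$ be a contravariant functor from the flats of rank $j$ to abelian groups. Define a complex by
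$$C_t(T)=\bigoplus_{I\subset\cA,\ \#I=t,\ \rk U_I=j}T(U_I)\,[I],$$
where faces of smaller rank are omitted from the boundary. Put
$$\Sigma_j(T)={\rm coker}\big(C_{j+1}(T)\to C_j(T)\big).$$

\begin{Proposition}\label{coeff}
The complex $C_\bullet(T)$ has homology only in degree $j$, and $\Sigma_j$ is exact. If $\cA=\cH_n$, then $\Sigma_j(T)$ has a natural finite filtration with associated graded group $\bigoplus_{\rk U=j}T(U)\otimes\St(U)$, and the natural map
\begin{equation}\label{split}
\bigoplus_{\rk U=j}\ \bigoplus_{I\in\cB(U)}T(U)\,[I]\longrightarrow\Sigma_j(T)
\end{equation}
is bijective.
\end{Proposition}

\begin{proof}
Filter $C_\bullet(T)$ by the length of the module $U_I$. The associated graded complex is the sum over $U$ of $T(U)$ tensored with the complex of Lemma \ref{folkman} for the lines of $\cA$ in $U$. All assertions follow from that lemma.
\end{proof}

Put $A_j=\Sigma_j(\Z)$. Filter the acyclic complex of all subsets of $\cA$ by $\rk U_I$. By the proposition we obtain an exact complex of free abelian groups
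\begin{equation}\label{A}
0\to A_{d+1}\to A_d\to\dots\to A_0\to0 .
\end{equation}
Let $Z_j=\ker(A_j\to A_{j-1})=\partial A_{j+1}\cong A_{j+1}/\partial A_{j+2}$.

For $\cA=\cH_n$ we write $Z_j(n)=Z_j$ and $\Sigma_j(n)=\Sigma_j(U\mapsto M_U)$, and give the latter the quotient norm. Applying \eqref{split} to the unit balls shows that \eqref{split} is an isometry in this case. So $\Sigma_j(n)$ is a Banach space and its filtration consists of closed subspaces. Together with the presentation of $Z_j$, this proves Theorem 1(ii).

\section{The representations $H^0(\cX_n,\cF)$}

\subsection{The fundamental complex at level $n$}

\begin{Proposition}\label{ss}
Let $\cG$ be an abelian sheaf on $\P^d_K$ and $\emptyset\neq\cA\subset\cH_n$. There is a spectral sequence
$$E_1^{-j,k}=\Sigma_j\big(U\mapsto H^k_{Y_U}(\cG)\big)\Longrightarrow H^{k-j}(D_\cA,\cG).$$
It is natural in $\cG$ and $\cA$, and compatible with the action of $G_0$ and with lowering $n$. Forgetting supports maps its $k$-th row to the complex $A_\bullet\otimes H^k(\P^d_K,\cG)$.
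\end{Proposition}

\begin{proof}
Let $u:D_\cA\hookrightarrow\P^d_K$ be the inclusion. The complex
$$0\to u_!\Z\to\Z\to\bigoplus_{\#I=1}\Z_{Y_{U_I}}\to\bigoplus_{\#I=2}\Z_{Y_{U_I}}\to\cdots\qquad(I\subset\cA)$$
is exact, since its stalk at a point outside $D_\cA$ is the augmented cochain complex of a simplex. Let $\cJ^\bullet$ be an injective resolution of $\cG$. Applying $\Hom(-,\cJ^\bullet)$, we see that the double complex $\bigoplus_I\Gamma_{Y_{U_I}}(\cJ^\bullet)[I]$ computes the cohomology of $D_\cA$.

Filter it by $\rk U_I$. In the $j$-th graded piece, take cohomology first along $\cJ^\bullet$. This gives the complexes $C_\bullet(U\mapsto H^k_{Y_U}(\cG))$, which have homology only in degree $j$. The formula for $E_1$ follows.

Lowering $n$ enlarges the tubes and does not increase ranks, so it induces a filtered map of double complexes. The last assertion follows by mapping to $\bigoplus_I\Gamma(\cJ^\bullet)[I]$.
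\end{proof}

\subsection{Evaluation of the spectral sequence}
Take $\cG=\cF$. By Lemmas \ref{tube} and \ref{local}, $E_1^{-j,k}$ vanishes for $j>k$, and the $k$-th row reads
$$E_1^{-k,k}\to A_{k-1}\otimes H^k\to\dots\to A_0\otimes H^k .$$
Its first term is an extension of $A_k\otimes H^k$ by $\Sigma_k(M)$, where we set $M=0$ in rank zero. By the exactness of \eqref{A}, the $E_2$-page is concentrated in total degree zero. So the spectral sequence degenerates there. We obtain a filtration $H^0=F_0\subset\dots\subset F_d=\cF(D_\cA)$ and exact sequences
\begin{equation}\label{ext}
0\to\Sigma_j(M)\to F_j/F_{j-1}\to Z_j\otimes H^j\to0 .
\end{equation}
Let $R_j\subset F_j$ be the preimage of $\Sigma_j(M)$. We also put $R_0=F_0$ and $R_{d+1}=F_d$.

Naturality in $\cA$ makes these sequences explicit. Suppose that $\#I=\rk U_I$. The same then holds for all subsets of $I$. So for $\cA=I$ we have the ordinary Mayer--Vietoris spectral sequence, whose edge map is the \v Cech class. After adjusting \eqref{ext} by signs depending only on $j$, we get for any $\cA\supset I$:

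\begin{enumerate}
\item[(a)] If $\#I=\rk U_I=j$ and $f\in\cF(D_I)$ has class $m$ under \eqref{cech}, then $f$ maps to $m[I]\in\Sigma_j(M)$.
\item[(b)] If $\#I=\rk U_I=j+1$ and $f\in\cF(D_I)$ represents the restriction of $h\in H^j$, then $f\in F_j$, and $f$ maps to $\partial[I]\otimes h$.
\end{enumerate}

If $\rk U_I\leq j$, then $A_i=0$ for $i>j$ in the arrangement $I$, and hence $\cF(D_I)\subset R_j$. Conversely, (a) and (b) account for all the subquotients of $R_j$. Thus
\begin{equation}\label{poles}
R_j=\sum_{\#I\leq j}\cF(D_I)=\sum_{\rk U_I\leq j}\cF(D_I).
\end{equation}

\begin{proof}[Proof of Theorem 1]
Take $\cA=\cH_n$. Part (ii) and the algebraic content of (i) have been shown.

For each flat $U$ of rank between $1$ and $d$ and each $I\in\cB(U)$, choose a continuous linear section of \eqref{cech}. This is possible because $K$ is discretely valued. Choose also lifts of the finite-dimensional spaces $Z_j(n)\otimes H^j$. By \eqref{split} and \eqref{ext} we obtain a continuous bijection from a finite direct sum of Banach spaces onto $\cF(\cX_n)$. Each step of the filtration corresponds to a partial sum. The open mapping theorem now shows that the steps are closed and that the isomorphisms are topological.

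For (iii), apply Proposition \ref{ss} to $\cF^+$. Inverting $\pi$ gives back the previous spectral sequence. By \eqref{split}, the $E_1$-terms are direct sums of the groups in Lemma \ref{integral}, so they have negligible torsion. By Lemmas \ref{local} and \ref{integral}, the term $E_1^{-j,k}$ is negligible for $k<j$. Its map to $A_j\otimes H^k(\P^d_K,\cF^+)$ has negligible cokernel for $k\geq j$ and negligible kernel for $k>j$.

Since \eqref{A} is split exact, the above evaluation remains valid modulo negligible modules. It gives a filtration of $\cF^+(\cX_n)$ which becomes ours on inverting $\pi$. Up to negligible kernels and cokernels, its successive quotients are the modules $\Sigma_j(M^+)$ and $Z_j(n)\otimes H^j(\P^d_K,\cF^+)$.

These have negligible torsion, and there are $2d+1$ of them. Hence each step has negligible index in its saturation, which is the unit ball of the corresponding subspace of $\cF(\cX_n)$. It follows that the unit balls on the two sides of each isomorphism in (i) agree up to a factor $\pi^{\pm c(n+1)}$.
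\end{proof}

\begin{Remark}\label{sharp}
The bound in (iii) must grow exponentially in general. Let $d=1$ and $\cF=\Omega^1$. The map to $Z_1(n)\otimes H^1$ is given by residues. Consider the fixed class with residues $1$ and $-1$ at $0$ and $\infty$. Every lift has the shape $(z^{-1}+\sum_{i\neq-1}a_iz^i)\,dz$ on the circle $|z|=|\pi^n|$, up to principal parts along the tubes inside that circle. By the orthogonality of principal parts, its supremum norm is at least a constant times $|\pi|^{-n}$.
\end{Remark}

\subsection{Passage to the limit}
We use two known identifications. Call a function on tuples of points of a projective space a \emph{symbol} if it is a locally constant alternating cocycle vanishing on linearly dependent tuples. By \cite[\S\S3--4]{SS}, the representation $v_j$ is the space of symbols in $j+1$ lines of $V$. In particular, $\St_j$ is the space of symbols in $j$ lines of a $j$-dimensional space.

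A tuple in $\cH_n$ spans a flat of rank $\leq j$ exactly when it lifts to a tuple spanning a subspace of dimension $\leq j$. Hence
\begin{equation}\label{v}
\varinjlim_n\Hom(Z_j(n),K)=v_j .
\end{equation}

For a free submodule $W\subset\Lambda_n$ of rank $j$, let $A(W)$ be the group $A_j$ formed with the lines of $W$. By the same argument, its duals exhaust $\St_j$ as $n$ grows. Put
$$J_j(n)=\bigoplus_{W\text{ free of rank }j}M_W\otimes A(W),$$
with the maximum norm. The tubes $Y_W$ are the $G_0$-translates of the tube of radius $|\pi^n|$ around $\P^{d-j}_K$.

Write $P=P_{(d+1-j,j)}$. By the equations $\mathfrak d_{d-j}$, an element of $\cI_j$ is the same as a map $\Phi:G\to\Hom(M_j^{\rm alg},\St_j)$ which is locally analytic on each vector and equivariant for the right action of $P$ and $\mathfrak g$. Orlik's local duality theorem \cite[Proposition 1.3.10]{O}, in the induced form given in \cite[\S2.2]{O}, is the topological isomorphism
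\begin{equation}\label{duality}
\varinjlim_nJ_j(n)'\xrightarrow{\ \sim\ }\cI_j,\qquad\Phi(g)(m)(\ell)=\lambda\big(g(m\otimes[\ell])\big)\quad(g\in G_0).
\end{equation}

The following lemma explains why non-free flats disappear in the limit.

\begin{Lemma}\label{pro}
There are $G_0$-equivariant maps $\alpha_n:J_j(n)\to\Sigma_j(n)$ and $\beta_n:\Sigma_j(2n)\to J_j(n)$ of norm $\leq1$, such that $\alpha_n\beta_n$ and $\beta_n\alpha_{2n}$ are the transition maps.
\end{Lemma}

\begin{proof}
Put $\alpha_n(m\otimes[I])=m[I]$, using the map $M_W\to M_{U_I}$.

Call a flat $U\subset\Lambda_{2n}$ of rank $j$ \emph{good} if its image in $\Lambda_n$ still has rank $j$, that is, if $\nu_j\leq n$. In that case
$$W(U)=\{x\in\Lambda_n\mid\pi^nx\in U\}$$
is free of rank $j$ and contains the image of $U$. Moreover $Y_U\subset Y_{W(U)}$. If $U'\subset U$ have rank $j$ and $U'$ is good, then $U$ is good and $W(U')=W(U)$.

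If $U_I$ is good, let $\beta_n(m[I])=m\otimes[\bar I]$ in the summand of $W(U_I)$, where $\bar I$ is the reduction of $I$. Otherwise let $\beta_n(m[I])=0$. Consider a relation $\partial(m[I])$ with $\#I=j+1$. If $U_I$ is good, it maps to $m\otimes\partial[\bar I]=0$. If not, each of its terms maps to zero. So $\beta_n$ is well defined. The remaining assertions can be read off from the formulas.
\end{proof}

\begin{proof}[Proof of Theorem 2(i)]
By \eqref{poles}, the algebraic sections with poles along at most $j$ rational hyperplanes span a dense subspace of every $R_j(n)$. We may take these hyperplanes to be independent. So $R_j$ is the closure of their span, and it is $G$-stable.

It also follows that the transition maps of $\Sigma_j(n)$ have dense image. Those of $Z_j(n)$ are surjective. By the topological Mittag-Leffler theorem, $\varprojlim^1$ vanishes for these systems, hence for all steps of the filtration. With Lemma \ref{pro}, \eqref{v} and \eqref{duality} we get
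$$R_j/F_{j-1}\cong\varprojlim J_j(n)\cong\cI_j',\qquad F_j/R_j\cong\big(v_j\otimes(H^j)'\big)'.$$

By (a), the map $R_j\to\cI_j'$ sends $g\cdot f_{m,\ell}$ to the functional $\Phi\mapsto\Phi(g)(m)(\ell)$ for $g\in G_0$. For $x\in P$, the section $x\cdot f_{m,\ell}$ is a choice of $f_{xm,x\ell}$. Since $G=G_0P$, the formula holds for all $g\in G$. The sections $g\cdot f_{m,\ell}$ span a dense subspace of $R_j$, so the map is $G$-equivariant. In particular its kernel $F_{j-1}$ is $G$-stable.

By (b), the second isomorphism is given by the stated formula, which is equivariant on the dense subspace spanned by the $f_{h,\ell}$. All spaces involved are reflexive, so we may dualize.
\end{proof}

\subsection{Sections of moderate growth}
A continuous functional on $\cI_j$ is an element of $\varprojlim J_j(n)$, and one on $v_j\otimes(H^j)'$ is an element of $\varprojlim Z_j(n)\otimes H^j$. We say that it has \emph{finite order} if the norm of its $n$-th component is $O(|\pi|^{-rn})$ for some $r$.

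For a projective system $(B_n)$ and a sequence $b=(b_n)$, put $(\delta b)_n=b_n-b_{n+1}\in B_n$.

\begin{Lemma}\label{growth}
Let $(B_n)$ be a projective system of Banach spaces. Suppose that there are $O_K$-submodules $Q_a\subset\varprojlim B_n$, $a\geq0$, such that the unit ball of $B_n$ is the closure of the image of $\sum_a\pi^{na}Q_a$. Let $r\geq0$ be real. Then every sequence with $\|h_n\|=O(|\pi|^{-rn})$ has the form $\delta b$ with $\|b_n\|=O(|\pi|^{-rn})$.
\end{Lemma}

\begin{proof}
We may take the norms to have values in $|K|$. The transition maps then have norm $\leq1$. Write
$$h_i=\gamma_i\sum_a\pi^{ia}x_{i,a}+e_i,$$
with a finite sum, $x_{i,a}\in Q_a$, $|\gamma_i|\leq C|\pi|^{-ri}$ and $\|e_i\|\leq|\pi|^i$. Let $h_i'\in\varprojlim B_n$ be the sum of the terms with $a\leq r$, and put $h_i''=h_i-h_i'\in B_i$. Define
$$b_n=\sum_{i\geq n}h_i''-\sum_{i<n}h_i' .$$
The term with indices $(i,a)$ has norm at most $C|\pi|^{-rn}|\pi|^{(i-n)(a-r)}$ in $B_n$, and $(i-n)(a-r)\geq0$ in both sums. In the first sum $a-r$ is bounded below by a positive constant, so it converges. Thus $\|b_n\|=O(|\pi|^{-rn})$, and $\delta b=h$.
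\end{proof}

\begin{proof}[Proof of Theorem 2(ii)]
Let $\Pi(B)$ be the space of all sequences $b_n\in B_n$ which are $O(|\pi|^{-rn})$ for some $r$. It is unchanged if the norms are altered by factors $|\pi|^{\pm c(n+1)}$. By Theorem 1(iii), $\Pi$ is exact on the sequences
$$0\to F_{j-1}(n)\to R_j(n)\to\Sigma_j(n)\to0,\qquad0\to R_j(n)\to F_j(n)\to Z_j(n)\otimes H^j\to0 .$$

We claim that $\delta$ is surjective on $\Pi$ of the right-hand terms. For $Z_j(n)\otimes H^j$ the transition maps are surjective on unit balls. So Lemma \ref{growth} applies, with $Q_0$ the limit of the unit balls and $Q_a=0$ for $a>0$.

For $\Sigma_j(n)$, let $Q_a$ be spanned by the classes of the sections $sX^b/\ell_1^{a_1}\cdots\ell_j^{a_j}$ with $s\in\Gamma^\circ$, $|b|=a$, $a_i\geq1$, $\sum a_i=a+\rho$ and $\ell_i$ unimodular. These sections have supremum norm at most $|\pi|^{-n(a+\rho)}$ on $\cX_n$. By Theorem 1(iii) and Lemma \ref{integral}(ii), the closure of $\sum_a\pi^{na}Q_a$ agrees with the unit ball of $\Sigma_j(n)$ up to a factor $\pi^{\pm c(n+1)}$. So Lemma \ref{growth} applies after changing the norms. This proves the claim.

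By induction along the filtration, $\delta$ is surjective on $\Pi$ of every step. By the snake lemma, the kernels of $\delta$ form exact sequences. Finally, Lemma \ref{pro} shows that the growth conditions on $\varprojlim\Sigma_j(n)$ and on $\varprojlim J_j(n)$ coincide.
\end{proof}

\section{The dual of $H^0(\cX,\cF)$}

\subsection{Functions of several hyperplanes}
A basis $\ell,l_1,\dots,l_d$ of $V$ defines a closed polydisc
$$D=\{z\mid|l_k(z)|\leq|\ell(z)|\text{ for all }k\}\subset\P^d_K .$$
Let $D^*$ be the open subspace of the affine space $V$ formed by the non-zero multiples of the forms $\ell+\sum\tau_kl_k$ with $|\tau_k|<1$. We call $\ell$ its centre.

Let $\cZ$ be the intersection of a finite non-empty family of such polydiscs $D$, and let $B$ be the disjoint union of the corresponding $D^*$. Write $\cF(\cZ)^\dagger$ for the space of overconvergent sections on $\cZ$. Let $\cS_N$ be the Fr\'echet space of rigid analytic maps $\phi:B^N\to\Gamma_N'$ which are symmetric, homogeneous of degree $-1$ in each variable, and satisfy $(*)$. By $(*)$, the formula
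$$\phi^-(\ell_2,\dots,\ell_N)(t)=\phi(\ell_1,\dots,\ell_N)(\ell_1t)$$
defines a contraction map $\cS_N\to\cS_{N-1}$.

\begin{Proposition}\label{contract}
For $N\geq\max(\rho+1,d+1)$, the contraction $\cS_{N+1}\to\cS_N$ is bijective.
\end{Proposition}

\begin{proof}
The graded module $\bigoplus_{a\geq\rho}\Gamma_a$ is generated in degree $\rho$ with linear relations \cite{EG}. Hence $\Gamma_N=V\cdot\Gamma_{N-1}$, and the Koszul sequence
\begin{equation}\label{koszul}
\textstyle\bigwedge^2V\otimes\Gamma_{N-1}\to V\otimes\Gamma_N\to\Gamma_{N+1}\to0
\end{equation}
is exact.

Let $\phi\in\cS_N$. Consider a point $(\ell_0,\dots,\ell_N)$ of $B^{N+1}$ whose entries span $V$ over its residue field. Let $\phi_i$ be the value of $\phi$ at the tuple with $\ell_i$ omitted. Symmetry and $(*)$ give
\begin{equation}\label{swap}
\phi_i(\ell_kt)=\phi_k(\ell_it)\qquad(t\in\Gamma_{N-1}).
\end{equation}
If $\sum\gamma_i\ell_i=0$, then $\sum_i\gamma_i\phi_i(\ell_kt)=\phi_k(\sum_i\gamma_i\ell_it)=0$ for all $k$ and $t$. Thus $\sum\gamma_i\phi_i=0$. So $\ell_i\otimes s\mapsto\phi_i(s)$ is a well-defined linear form on $V\otimes\Gamma_N$. By \eqref{koszul} and \eqref{swap}, it comes from a unique $\psi\in\Gamma_{N+1}'$, characterized by
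\begin{equation}\label{psi}
\psi(\ell_is)=\phi_i(s)\qquad(0\leq i\leq N,\ s\in\Gamma_N).
\end{equation}

By Cramer's rule, $\psi$ is analytic on the locus of spanning tuples. The complement of this locus is an analytic subset of codimension at least $N+1-d\geq2$ in the smooth space $B^{N+1}$. By the second Riemann extension theorem \cite{Lu}, $\psi$ extends to $B^{N+1}$.

Symmetry, homogeneity and \eqref{psi} hold on a Zariski dense open subset, hence everywhere. So $\psi\in\cS_{N+1}$ and $\psi^-=\phi$. Any preimage of $\phi$ satisfies \eqref{psi}, so it is unique.
\end{proof}

\subsection{The duality theorem}

\begin{Theorem}\label{dual}
For $N\geq\max(\rho+1,d+1)$, the map $\lambda\mapsto\phi_\lambda$ is a topological isomorphism $(\cF(\cZ)^\dagger)'\to\cS_N$.
\end{Theorem}

\begin{proof}
Expanding $1/(\ell+\sum\tau_kl_k)$ as a geometric series shows that the map is well defined and continuous. Both sides are Fr\'echet spaces, so it suffices to prove bijectivity.

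Let $E$ be the space of algebraic sections of $\cF$ on the complement of the hyperplanes defined by the centres. It is dense in $\cF(\cZ)^\dagger$. If $\phi_\lambda=0$, then by Proposition \ref{contract} the transforms of $\lambda$ in any larger number of variables vanish as well. So $\lambda$ kills $E$, which proves injectivity.

Conversely, let $\phi\in\cS_N$, and let $\phi_M\in\cS_M$, $M\geq N$, be its successive preimages. For $K$-points $\ell_i$ of $B$ put
$$\lambda\Big(\frac s{\ell_1\cdots\ell_M}\Big)=\phi_M(\ell_1,\dots,\ell_M)(s).$$
The right-hand side does not change when numerator and denominator are multiplied by a further form. Passing to common denominators shows that $\lambda$ is a well-defined linear form on the space of all such fractions, which contains $E$.

Let now $\ell_1,\dots,\ell_M$ be centres, and put $u_i=\sum_k\tau_{ik}l_{ik}$ and $w_{ik}=l_{ik}/\ell_i$. For small $\tau_{ik}\in K$, insert the identities
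$$\frac1{\ell_i+u_i}=\sum_{e<e_0}\frac{(-u_i)^e}{\ell_i^{e+1}}+\frac{(-u_i)^{e_0}}{\ell_i^{e_0}(\ell_i+u_i)}$$
into $\lambda\big(s/\prod(\ell_i+u_i)\big)$. A term involving a remainder is a value of one of the analytic maps $\phi_{M'}$ on a section of order $\geq e_0$ in $\tau$. So it is $O(|\tau|^{e_0})$. Hence the Taylor series of $\phi_M(\ell_1+u_1,\dots,\ell_M+u_M)(s)$ is
\begin{equation}\label{taylor}
\sum_b(-1)^{|b|}\prod_{i=1}^M\binom{|b_i|}{b_{i1},\dots,b_{id}}\;\lambda\Big(\frac{s\,w^b}{\ell_1\cdots\ell_M}\Big)\,\tau^b .
\end{equation}
It converges on the open unit polydisc. By Legendre's formula, the multinomial coefficients have valuation $O(\log(1+|b|))$. So for every $\eta>1$,
\begin{equation}\label{bound}
\Big|\lambda\Big(\frac{s\,w^b}{\ell_1\cdots\ell_M}\Big)\Big|=O(\eta^{|b|}).
\end{equation}

Choose the list $\ell_1,\dots,\ell_M$ so that every polydisc of the family occurs. The functions $w_{ik}$ embed $D_+(\ell_1\cdots\ell_M)$ as a closed subvariety of $\mathbb A^{dM}_K$. The preimages $\cZ_\eta$ of the polydiscs of radius $\eta>1$, with $\eta\in|\overline K^\times|$, satisfy $\cF(\cZ)^\dagger=\varinjlim\cF(\cZ_\eta)$.

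The module $E$ is a quotient of $K[w]\otimes\Gamma_M$. If $T_\eta$ is the Tate algebra of radius $\eta$, then $\cF(\cZ_\eta)$ is the quotient of $T_\eta\otimes\Gamma_M$ by the closure of the same relations. By \eqref{bound}, the restriction of $\lambda$ to $E$ extends continuously to every $\cF(\cZ_\eta)$. By \eqref{taylor} with $M=N$, the transform of this extension has the same Taylor series as $\phi$ at all tuples of centres. Hence it equals $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Apply Theorem \ref{dual} to $\cZ=\cX_n=\bigcap_{\ell\in\cH_n}D_\ell$. Then $B$ is the cone over the open polydiscs of radius $|\pi^n|$ around the rational hyperplanes. We have $\cF(\cX)'=\varinjlim(\cF(\cX_n)^\dagger)'$.

By compactness, a homogeneous locally analytic map on $(V\setminus0)^N$ is rigid analytic on $B^N$ for large $n$. Symmetry and $(*)$ extend from the $K$-points, because these are Zariski dense. So the inductive limit of the spaces $\cS_N$ is the space in the statement. We obtain a continuous bijection between spaces of compact type, hence a topological isomorphism. It is $G$-equivariant by its formula. The last assertion is Theorem \ref{dual} for $\cX_n$.
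\end{proof}

\section{Examples}

\subsection{$\cF=\cO(e)$}
For line bundles it is better to work on the affinoid
$$\tilde\cX_n=\{z\in\mathbb A^{d+1}_K\mid|\pi^n|\leq|\ell(z)|\leq1\text{ for all unimodular }\ell\}.$$
Its homogeneous functions of degree $e\in\Z$ form the space $\cO(e)(\cX_n)$. In this subsection we use the supremum norm on $\tilde\cX_n$. For $e\geq0$ this is the usual norm.

For each flat $U$ of rank $0\leq j\leq d+1$ and each $I\in\cB(U)$, choose unimodular representatives $\ell_1,\dots,\ell_j$ of $I$. Choose also a basis $y_1,\dots,y_{d+1-j}$ of a complement of $\Lambda\cap\sum K\ell_i$ in $\Lambda$.

\begin{Proposition}\label{basis}
(i) As $U$ and $I$ vary, the sections
$$\pi^{n|a|}\,\frac{y^b}{\ell_1^{a_1}\cdots\ell_j^{a_j}},\qquad a_i\geq1,\quad b_k\geq0,\quad|b|-|a|=e,$$
form an orthonormal basis of $\cO(e)(\cX_n)$. Those with $\rk U\leq j$ form one of $R_j(n)$.

(ii) Let $1\leq j\leq d+1$ and let $r\geq0$ be real. An element of $R_j/R_{j-1}$ whose quotient norms are $O(|\pi|^{-rn})$ lifts to a section whose norms are $O(|\pi|^{-rn})$, with the same $r$.
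\end{Proposition}

\begin{proof}
(i) Proposition \ref{ss} holds, with the same proof, on the unit polydisc $\mathbb B\subset\mathbb A^{d+1}_K$ for the tubes $\tilde Y_U=\{z\in\mathbb B\mid|\ell_i(z)|<|\pi^n|\text{ for all }i\}$. Apply it to the sheaf $\cO^{<t}$ of functions of supremum norm $<t$. By van der Put \cite[Theorem 3.15]{vP}, this sheaf is acyclic on products of closed discs and annuli.

The lattice $\sum O_K\ell_i$ contains $\pi^n$ times its saturation. So the same inequalities define the same tube in the larger polydisc $\{|\ell_i|\leq1,\ |y_k|\leq1\}$, and by excision we may compute there. The augmented \v Cech complex splits orthogonally into monomial parts. Hence the local cohomology is concentrated in degree $j$. There it is the open ball of radius $t$ in the Banach space with orthonormal basis $\pi^{n|a|}y^b/\ell^a$, $a_i\geq1$.

The spectral sequence therefore degenerates at $E_1$. By \eqref{split}, $\cO^{<t}(\tilde\cX_n)$ is the direct sum of these balls over all $U$ and $I$. This holds for every $t>0$. Taking homogeneous parts of degree $e$ gives the first assertion, and the argument for \eqref{poles} gives the second.

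(ii) Let $Q_a$ be the $O_K$-span of the fractions of degree $e$ with a monomial as numerator and a product of $a$ unimodular forms, at most $j-1$ of them distinct, as denominator. By (i), Lemma \ref{growth} applies to the system $R_{j-1}(n)$. Lift the given element to $f_n\in R_j(n)$ with $\|f_n\|=O(|\pi|^{-rn})$, and solve $\delta b=\delta f$ in $R_{j-1}(n)$ with the same bound. Then $f-b$ is the required section.
\end{proof}

\subsection{$\cF=\Omega^d$}
For the canonical bundle, Theorem 3 can be stated with scalar functions of $d+1$ variables. Identify $\Omega^d$ with $\cO(-d-1)\otimes\det V$.

\begin{Corollary}
The formula $\phi(\ell_0,\dots,\ell_d)=\lambda(1/\ell_0\cdots\ell_d)$ identifies $\Omega^d(\cX)'\otimes\det V$ with the space of symmetric locally analytic functions on $(V\setminus0)^{d+1}$ which are homogeneous of degree $-1$ in each variable and satisfy
$$\sum_{i=0}^{d+1}(-1)^i\det(\ell_0,\dots,\widehat{\ell_i},\dots,\ell_{d+1})\;\phi(\ell_0,\dots,\widehat{\ell_i},\dots,\ell_{d+1})=0 .$$
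\end{Corollary}

\begin{proof}
For $\cO(-d-1)$ we may take $\rho=d+1$ and $N=d+2$, so that $\Gamma_N=V$. At a spanning tuple of $d+2$ forms, Cramer's rule shows that the displayed equation is equivalent to the solvability of \eqref{psi}. The non-spanning tuples have codimension two. As in Proposition \ref{contract}, contraction therefore identifies $\cS_{d+2}$ with the solutions of this equation, at each level $n$. Now pass to the limit.
\end{proof}

\noindent{\it Conclusion:} Two questions remain open. For bundles of higher rank we have not determined the best constant $c$ in Theorem 1, nor norms which remove the loss as in Proposition \ref{basis}. And while Theorem \ref{dual} applies to all finite intersections of polydiscs, we have constructed the filtration only for the affinoids $D_\cA$.

\end{document}
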